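# The 1/Δ law of static avalanches is exact in tall silos

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the scalar arching model, the weight on the bottom plate of a silo jumps when the arching threshold is varied. Simulations suggested that the relative jumps $\Delta$ are distributed as $\Delta^{-\tau}$ with $\tau\simeq1$. We prove that $\tau=1$ exactly in a tall silo, for every fixed width and every threshold in $(0,1)$. We also obtain the amplitude of the law and the full shape of its lower cut-off. Both are governed by the rate $\lambda$ at which the walls screen a small overload.

PACS numbers: 45.70.Ht, 05.40.-a, 02.50.-r

The walls of a silo carry most of its contents. The remainder, the apparent weight $\mathcal W$ felt by the bottom plate, reacts erratically to tiny changes of temperature. Claudin and Bouchaud [1] accounted for this by adding a lift-off threshold to the $q$-model of force propagation [2]. In their model $\mathcal W$ is a step function of the threshold, and the steps are called shocks or static avalanches. Their simulations at aspect ratio one gave relative jumps distributed as $|\Delta|^{-\tau}$, with $\tau=1.02\pm0.03$.

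Later work restated this law and adapted the model to stick-slip motion [3], but to our knowledge the law has not been derived. Exact results exist for the model without a threshold, notably its correlations [4] and its stationary state between absorbing walls [5]. They rely on linearity and, in [5], on a monotone coupling. The threshold destroys both properties. An arbitrarily small difference can flip a contact and become large, as in 'stable chaos' [6].

Our starting point is that an arch occasionally runs from one wall to the other. The whole load then passes through a single grain. Between two such events, a small perturbation is multiplied by an independent random factor, so $\ln|\Delta|$ performs a random walk with a drift. Shocks are born at all heights, and they therefore fill the logarithmic axis evenly. It is an old observation that broad logarithms give $1/x$ laws [7], and renewal theory is a standard tool for random products [8]. The work here lies in finding the independent factors in the nonlinear model and in controlling the flips.

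We use the model of [1]. Grains of unit weight occupy the sites $(i,n)$, with $|i|\le L$ and $1\le n\le H$. A grain receives a force $a$ from its upper left neighbour and a force $b$ from its upper right neighbour, and carries $W=1+a+b$. Let $R\in(0,1)$ be the threshold, and put
$$
K=\frac{1+R}{1-R},\qquad \kappa=\frac{R}{1-R},\qquad g_+=a-Kb-\kappa,\qquad g_-=b-Ka-\kappa . \tag{1}
$$
An interior grain with $a-b>RW$, that is $g_+>0$, is a *right arch*: it passes all of $W$ to its lower right neighbour. If $g_->0$ it is a *left arch*. Any other grain sends $qW$ to the right and $(1-q)W$ to the left, where the $q$'s are independent and uniform on $(0,1)$. Wall grains always split their load in this way, and the outward part is lost.

The apparent weight is $\mathcal W=\sum_iW(i,H)$. At fixed disorder, a shock at $R$ has amplitude
$$
\Delta=\frac{\mathcal W(R+)-\mathcal W(R-)}{\mathcal W(R+)} .
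$$
We write $\nu_H(A)\,dR$ for the mean number of shocks in $dR$ with $\Delta\in A$. This density exists, and Eq. (12) below specifies it for every $R$.

**Theorem.** *Fix $L\ge1$ and $0<R<1$. There are constants $\rho_+,\rho_-,\lambda,\sigma\in(0,\infty)$ with the following properties.*

• *The density of upward and downward shocks is*
$$
\nu_H(\pm\Delta>0)=\rho_\pm H+o(H). \tag{2}
$$

• *For every $s>1$, as $H\to\infty$ and $\epsilon\to0$ in any manner, their amplitudes obey*
$$
\nu_H(\epsilon<\pm\Delta\le s\epsilon)=\frac{\rho_\pm}{\lambda}\,\ln s\;\Phi_{H,\epsilon}+o(1),\qquad
\Phi_{H,\epsilon}=\Phi\!\left(\frac{\lambda H-\ln(1/\epsilon)}{\sigma\sqrt H}\right), \tag{3}
$$
*where $\Phi$ is the standard normal distribution function.*

The intensity of shocks is thus $(\rho_\pm/\lambda)\,d\Delta/|\Delta|$, with no logarithmic correction, down to $\Delta^*=\exp[-\lambda H+O(\sqrt H)]$. Adding up the windows in (3) and comparing with (2) shows that $\ln(1/|\Delta|)/(\lambda H)$ becomes uniform on $(0,1)$.

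For the proof it is convenient to slice the silo along diagonals. Put $N=2L$ and $j=i+L$, and let *ray* $r$ consist of the grains with $n-j=r$. Ray $r$ feeds only ray $r+2$. Even and odd rays therefore form two independent packings, whose loads on the plate add.

Within one packing, number the rays consecutively by $k$, and order the grains by $k$ and then by $j$. Grain $(k,j)$ gets $a$ from $(k,j-1)$ and $b$ from $(k-1,j+1)$. The leftward forces emitted by the grains $j=1,\dots,N$ of ray $k$ form a vector $B_k$, and $(B_k)$ is a Markov chain. Write $|B|$ for the $\ell^1$ norm and $e_j$ for the unit vectors. Both $|B_k|$ and all loads on ray $k$ are at most $|B_{k-1}|+N+1$. The fractions $q_{k,0}$ and $u_k=1-q_{k,N}$ returned by the walls are called *wall factors*.

The limits $R+$ and $R-$ correspond to the strict rule $g_\pm>0$ and the weak rule $g_\pm\ge0$. Steps A and B hold for both rules. We set $c=\min(1,\kappa/2)$. The positive constants $C$ and $\theta$ depend only on $L,R,s$ and may change from line to line.

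• **A. Arches cross the silo.** Call a ray a *sweep* if all its interior grains are right arches. We show that, for some $k_0$ and $p_0>0$ independent of $B_0$, a sweep occurs within $k_0$ rays with probability at least $p_0$. The same holds for a line of left arches joining the two walls.

Suppose a force $f$ enters an interior grain that is not an arch in the direction of $f$. Then $2f+1-W\le RW$, so $W\ge\gamma f$ with $\gamma=2/(1+R)>1$. Call this a *gain*.

Start a path at the grain that receives the largest entry of $B_0$; its load is at least $(1+|B_0|)/N$. The path follows arches, reflects at the walls, and otherwise goes straight on. Define $\alpha<1$ by $\alpha^{3N}=\gamma^{-1/2}$. At each non-arch grain on the path, require that at least a fraction $\alpha$ of the load follow the path. The path moves forward in our order, so each requirement has conditional probability $1-\alpha$.

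In a block of $3N$ steps containing a gain, the load on the path is multiplied by at least $\gamma^{1/2}$. In a block without one, the path runs along arches and crosses the silo in both directions. If the first $m$ blocks all contain a gain, then
$$
\gamma^{m/2}(1+|B_0|)/N\le |B_0|+(N+1)(3Nm+1).
$$
This fails for some $m$ independent of $B_0$, which proves the claim.

• **B. Recurrence.** Call ray $k$ a *regeneration* if it is a sweep and $u_kW_{k,N}<c$. Let $T\ge1$ be the first one. For two copies $B,B'$ driven by the same $q$'s, put $X=|B|+|B'|$, and let $T_d$ be the first ray with $X\le d$. Then
$$
\mathbb E e^{\theta T}\le C(1+|B_0|),\qquad \mathbb E T_d\le C_d(1+X_0). \tag{4}
$$

Indeed, at a sweep $B_k=u_kW_{k,N}e_N$, with a fresh uniform $u_k$. Step A therefore gives $\mathbb EX_{k_0}\le(1-p_0/2)X_0+C$. By the geometric drift criterion [9], for large $M$ the hitting time of $\{X\le M\}$ has an exponential moment at most $C(1+X_0)$. Since trials can be repeated, it suffices to reach each target from $\{X\le M\}$ within a bounded number of rays, with probability bounded below.

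For a regeneration this follows from step A, with $B'=B$, because $W_{k,N}$ is then bounded. For $T_d$, fix $k\ge N$ and $\eta<c$. On rays $1,\dots,k$, require $1-q<\eta/[M+k(N+1)]$ at all grains with $j\ge1$. The right wall then emits less than $\eta$. A grain receiving $b<\eta$ is not a left arch, so it also emits less than $\eta$ leftwards. By induction from the right wall, all entries of $B_k$ and $B'_k$ are below $\eta$. We call this event a *reset*.

• **C. Near ties are rare.** For $k\ge2$, and also for $k=1$ if $|B_0|\le c$,
$$
\mathbb P\big(\text{some interior grain of ray }k\text{ has }|g_+|\le\eta\text{ or }|g_-|\le\eta\big)\le C\eta . \tag{5}
$$

We may assume $\eta<c$. Consider a grain $x$ with $a>0$, and let $y$ be the last grain before it on its ray that is not a right arch. Then $y$ is not a left arch either, since otherwise $a$ would vanish. Hence
$$
a=q_yW_y+\sum_{y<x'<x}(1+b_{x'}). \tag{6}
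$$
Here $W_y\ge1$, and none of $W_y$, $b_{x'}$, $b_x$ depends on $q_y$. So for each choice of $y$, each of the two events has probability at most $2\eta$.

If $a=0$, the only possibility is $|b-\kappa|\le\eta$. An arch emits either $0$ or at least $\kappa+1$. Thus $b=(1-q_y)W_y$, where $y$ is now the upper right neighbour of $x$, and the probability is again at most $2\eta$. For $k=1$ this case is excluded by $|B_0|\le c$. In both cases we call $y$ the *source* of $x$.

• **D. Independent screening factors.** At a regeneration, $B_k=Ye_N$. Since $W_{k,N}\ge1\ge c$, the variable $Y$ is uniform on $(0,c)$ and independent of everything that precedes $u_k$. Regenerations therefore cut the chain into independent, identically distributed cycles. This is an explicit instance of the splitting method of [10].

The *linearized evolution* transports a signed extra load $\delta B$ with the splitting fractions and arches of $B$, and without self-weight. It never increases $|\delta B|$. At a regeneration,
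$$
\delta B=zYe_N,\qquad z=\delta W_{k,N}/W_{k,N},
$$
and $z$ is independent of $Y$.

Let the next cycle have $\ell$ rays. Let $G$ be the fraction of $Y$ that reaches its last grain, and $W$ the load of that grain. Over this cycle $z$ is multiplied by
$$
\varphi=YG/W\in(0,1).
$$
The pairs $(\xi,\ell)$, with $\xi=-\ln\varphi$, are independent and identically distributed from cycle to cycle.

The fraction $G$ is at least the product of the wall factors in the cycle, and $W\le1+(N+1)\ell$. By (4), $\xi$ has finite variance. For fixed $q$'s and a fixed pattern of arches, $\varphi=YG/(YG+\text{const})$ is strictly increasing in $Y$. There are countably many patterns, so $\xi$ has a density. The constants
$$
\lambda=\frac{\mathbb E\xi}{2\,\mathbb E\ell},\qquad
\sigma^2=\frac{\operatorname{Var}(\xi-2\lambda\ell)}{2\,\mathbb E\ell} \tag{7}
$$
are therefore positive and finite. A cycle spans $2\ell$ layers, so $\lambda$ is the screening rate per layer.

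Starting from a regeneration, put $S_m=\xi_1+\dots+\xi_m$ and $D_m=2(\ell_1+\dots+\ell_m)$. Let $m(k)$ be the number of cycles completed within $k$ rays. Choose $\theta$ so small that $\mathbb E(\varphi e^{\theta\ell})<1$ and $\mathbb Ee^{\theta\ell}<\infty$. Then
$$
\mathbb Ee^{-S_{m(k)}}\le\sum_{m\ge0}\mathbb E\,e^{-S_m+\theta(\ell_1+\dots+\ell_{m+1}-k)}\le Ce^{-\theta k}. \tag{8}
$$

• **E. Small differences stay linear.** Suppose $|B_0|\le c$ and $|B_0-B_0'|\le d$. Let $F$ be the first ray on which the two patterns of arches differ. Then
$$
\mathbb P(F=k)\le C\sqrt d\,e^{-\theta k}. \tag{9}
$$

Before ray $F$, the difference $B-B'$ equals the linearized $\delta B$. By (4) and (8), after decreasing $\theta$, we have $\mathbb E|\delta B_{k-1}|\le Cd\,e^{-2\theta k}$. If $F=k$, then at the first grain where the patterns differ, the copy $B$ has $|g_+|$ or $|g_-|$ at most $K|\delta B_{k-1}|$. By (5),
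$$
\mathbb P(F=k)\le\mathbb P(|\delta B_{k-1}|>\eta)+C\eta .
$$
Markov's inequality with $\eta=\sqrt d\,e^{-\theta k}$ gives (9).

We also need convergence of the chain. From $B=0$, a regeneration occurs at some fixed ray with positive probability. By (9), the same is true from all sufficiently small states. A reset can last any number $k\ge N$ of rays, so the cycle length is aperiodic. It has an exponential moment, so the law of $B_k$ converges exponentially fast in total variation to a stationary law $\pi$ [9]. All moments of $|B_k|$ stay bounded, since $|B_k|$ grows at most linearly after the last regeneration.

• **F. The trace of one shock.** Let $B$ follow the strict rule and $B'$ the weak rule. Let $\omega$ record their forces on ray $0$ and on the $N$ preceding rays. Place the plate $h\ge1$ layers below the left end of ray $0$. If $V_h,V'_h$ are the two loads on it, and $v\ge0$ is the load of the other packing, then
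$$
\Delta_h=\frac{V_h-V_h'}{V_h+v}.
$$
Let $\mathcal N$ be the number of $h\le H$ of a prescribed parity with $\epsilon<\pm\Delta_h\le s\epsilon$. We claim that $\mathbb P_\omega(\pm\Delta_h>0)$ has a limit $p_\pm(\omega)$ as $h\to\infty$, and that
$$
\mathbb E_\omega\mathcal N\le C(1+X_0),\qquad
\mathbb E_\omega\mathcal N=p_\pm(\omega)\frac{\ln s}{2\lambda}\,\Phi_{H,\epsilon}+o(1). \tag{10}
$$
The bound holds for all $v$, and the limit is uniform for bounded $v$.

*Linearized evolution.* Start at a regeneration with $z=1$, and measure depths from its last grain. If $D_m<h\le D_{m+1}$, then $\Delta_h=e^{-S_m}\psi$. Here $\psi\in(0,1)$ is the share of $V_h+v$ that came through the force $Y$ of the $m$th regeneration. For given $h-D_m$, both $\psi$ and the length of the current cycle are independent of $(S_m,D_m)$.

Define the measures
$$
U=\sum_{m\ge0}\mathbb P(S_m\in\cdot),\qquad
\Psi=\sum_h\mathbb P(h\le2\ell_1,\,-\ln\psi\in\cdot),
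$$
where $h\ge1$ has the prescribed parity. Then $\Psi$ has mass $\mathbb E\ell$ and is uniformly tight for bounded $v$. Put $t=\ln(1/\epsilon)$ and $I_t=[t-\ln s,t)$.

Blackwell's theorem [11] applies because $\xi$ is positive, non-lattice and integrable. It states that $U(I_t)\to\ln s/\mathbb E\xi$, and $U(I_t)$ is bounded in $t$. Without the restriction $h\le H$, the mean count is therefore bounded and satisfies
$$
\int\Psi(d\zeta)\,U(I_t-\zeta)\longrightarrow\frac{\mathbb E\ell}{\mathbb E\xi}\ln s=\frac{\ln s}{2\lambda}. \tag{11}
$$

To restore the restriction, let $m_0$ be the first $m$ with $S_m\ge t-t^{1/4}$. Depths up to $D_{m_0}$ contribute at most $C\Psi([t^{1/4}-\ln s,\infty))\to0$. The overshoot at $m_0$ is tight, so (11) applies to the process restarted there. By (8), depths beyond $D_{m_0}+t^{1/3}$ contribute at most $C\exp(t^{1/4}-\theta t^{1/3})\to0$. Hence the mean count is
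$$
\frac{\ln s}{2\lambda}\,\mathbb P(D_{m_0}\le H)+O\big(\mathbb P(|D_{m_0}-H|\le t^{1/3})\big)+o(1).
$$

The walk $S_m-\lambda D_m$ is centred, and $m_0/t\to1/\mathbb E\xi$. By Anscombe's central limit theorem for randomly stopped sums [12], $(\lambda D_{m_0}-t)/(\sigma\sqrt{t/\lambda})$ is asymptotically standard normal. We may replace $\sqrt{t/\lambda}$ by $\sqrt H$ in the resulting probability. Indeed, along a subsequence, either $t/\lambda H\to1$ or both arguments of $\Phi$ diverge with the same sign. The mean count is thus $(\ln s/2\lambda)\Phi_{H,\epsilon}+o(1)$.

*Full evolution.* Fix a small $d$ and wait until $X\le d$. This starts an *attempt*, which fails if the two patterns ever differ. After a failure, wait until $X\le d$ again and start a new attempt.

By (9), each attempt fails with conditional probability at most $C\sqrt d\le1/2$, and the time to failure has an exponential tail. Meanwhile $X$ grows at most linearly. So some attempt succeeds, and by (4) its first regeneration $\Theta$ satisfies $\mathbb E\Theta\le C_d(1+X_0)$. From then on the difference is exactly linear. The sign of $\Delta_h$ is constant for $h>2\Theta+N$, which proves that $p_\pm$ exists.

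Let $\mathcal N_0$ be the part of $\mathcal N$ with $h\le2\Theta+N$. Let $\mathcal N_i$ be the count for the linearized continuation of attempt $i$, below its first regeneration, or zero if that attempt does not take place. Then
$$
|\mathcal N-\mathcal N_1|\le\mathcal N_0+\mathcal N_1\mathbf 1_{\text{attempt 1 fails}}+\sum_{i\ge2}\mathcal N_i .
$$

The first term is at most $2\Theta+N$, and in each realization it vanishes for small $\epsilon$. Its mean therefore tends to zero. The last sum has mean at most $C\sqrt d$, because the mean linearized count is bounded.

For the middle term, suppose the failure occurs after $k$ rays. By (4), the depths up to the next regeneration of $B$ contribute at most $C(1+k)$ on average. Later depths contribute at most $C$. Summing against (9) gives $C\sqrt d$.

Finally, let $z_1$ be the amplitude at the first regeneration of attempt 1. It shifts $t$ by $\ln|z_1|$, and the waiting time shifts $H$ by a finite amount. Neither shift affects $\Phi_{H,\epsilon}$ in the limit. Thus
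$$
\mathbb E\mathcal N_1=\mathbb P(\pm z_1>0)\frac{\ln s}{2\lambda}\Phi_{H,\epsilon}+o(1),
\qquad |\mathbb P(\pm z_1>0)-p_\pm|\le C\sqrt d .
$$
One fixed $d$ gives the bound in (10), and letting $d\to0$ gives the limit.

• **G. The birth of shocks.** A shock requires a tie, $g_+=0$ or $g_-=0$. Classify it by its first tied grain $x$, the type of tie, and the source $y$ of $x$. The tie reads $a=Kb+\kappa$, or $a=(b-\kappa)/K$, or $b=\kappa$ with $a=0$.

Fix all the $q$'s except $q_y$. By step C, the tie condition becomes $q_y=q^*(R)$. The forces entering $q^*$ are piecewise constant in $R$, with finitely many pieces. On each piece $q^*$ is strictly monotone, and
$$
0<|dq^*/dR|\le(1+2b)/(1-R)^2 .
$$
Now change variables from $q_y$ to $R$, as in the Kac–Rice formula [13]. Ties of this class, weighted by any function $f$ of the two configurations, have density
$$
\mathbb E\Big[\,\Big|\frac{dq^*}{dR}\Big|\,\mathbf 1_{\mathcal E}\,f\,\Big]_{q_y=q^*(R)} . \tag{12}
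$$
Here $\mathcal E$ is the event that $0<q^*<1$ and that $x$ is the first tie, with this type and source. Summing over classes defines $\nu_H$. Since ties have a density in $R$, the two independent packings almost surely have none in common.

Summing (12) over the classes with $x$ on ray $r$ gives a finite measure $\mu_r(d\omega)$. The later $q$'s remain independent and uniform. Ties on rays cut by the free surface are assigned to the first complete ray, which affects only $\mu_1$ and $\mu_2$.

By (5), there is almost surely no tie on the rays preceding that of $y$. So, for large $r$, the measure $\mu_r$ is obtained by applying a fixed kernel to the law of $B$ taken $N+1$ rays earlier in the same packing. Both the mass of this kernel and the resulting $X$ are at most $C(1+|B|)$. Step E and the Cauchy–Schwarz inequality then give a limit $\mu$ with
$$
\sum_r\|\mu_r-\mu\|<\infty,\qquad \int(1+X)\,d\mu<\infty . \tag{13}
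$$

For $0\notin A$ we now have
$$
\nu_H(A)=\sum_{r=1}^{H-1}\int\mu_r(d\omega)\,\mathbb P_\omega(\Delta_{H-r}\in A). \tag{14}
$$
The load $v$ is independent of the rest and tight, and its law depends only on $H$ and the parity of $r$. Define
$$
\rho_\pm=\int p_\pm(\omega)\,\mu(d\omega).
$$
Equation (2) follows at once from (13) and (14).

For the window in (3) and fixed $r$, the probability in (14) tends to zero. Indeed, it is the difference of two mean counts (10) whose heights differ by two. By (13) and dominated convergence, we may therefore replace every $\mu_r$ by $\mu$. By (10), each of the two parities then contributes $\rho_\pm(\ln s/2\lambda)\Phi_{H,\epsilon}+o(1)$. This is Eq. (3).

• **H. Both signs occur.** It remains to prove that $\rho_\pm>0$. By step A, in the stationary state there is a positive probability that a line of left arches joins the walls and ends at grain $(k,0)$. The grains of earlier rays that lie under this line receive nothing from above it, so their loads are bounded. Their $q$'s are independent of the line. Take these close to $1$, as in a reset. With positive probability, $B_{k-1}=(b_1,\dots,b_N)$ then has $b_1>\kappa+1$ and $b_j<1/(2K)$ for $j\ge2$.

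The value $q_{k,0}=(Kb_2+\kappa)/(1+b_1)<1$ produces a tie at grain $(k,1)$, with positive weight in (12). Under the weak rule, ray $k$ is a sweep. Under the strict rule, grain $(k,1)$ sends a force $\beta$ to the left. If $\beta<1/2$, the other interior grains remain right arches, and
$$
B_k-B_k'=\beta\,(e_1-u_ke_N).
$$
The variables $\beta$ and $u_k$ can be confined to any small intervals near zero, on a set of positive $\mu$-measure. Since $W_{k,N}$ is bounded, this also ensures $|B_k|\le c$.

At the next regeneration, the linearized amplitude $z$ has the sign of $G_1-u_kG_N$. Here $G_j$ is the fraction of a load placed on entry $j$ that arrives there. Let $q'=q_{k+1,0}$, and let $\Pi$ be the product of the other wall factors from ray $k+1$ up to that regeneration. Entry $1$ passes through the wall grain $(k+1,0)$ and entry $N$ does not, so
$$
q'\Pi\le G_1\le q',\qquad \Pi\le G_N\le1 .
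$$

By (4), for every sufficiently small $\chi>0$ we have $\mathbb P(\Pi\ge\chi\mid q')\ge1/2$, uniformly for $|B_k|\le c$. Take $\chi/4<u_k<\chi/2$. On the event $\Pi\ge\chi$, the condition $q'>1/2$ gives $z>0$, and $q'<\chi^2/4$ gives $z<0$. Each sign thus has probability at least $\chi^2/8$. By (9), for small enough $\beta$ the patterns ever differ again with probability below $\chi^2/16$. Hence $p_+$ and $p_-$ are both positive on a set of positive $\mu$-measure. This completes the proof. ∎

The theorem modifies the picture of tall silos given in [1], where the distribution was described as cut off above a value $\Delta_{\max}$ that decreases with the aspect ratio. By (3), at fixed width, the upper end of the $1/\Delta$ range does not shrink to zero as $H$ grows. The number of shocks per decade in that range stays near $(\rho_\pm/\lambda)\ln10$. Only their proportion among all shocks decreases, as $1/H$, because the added height supplies ever smaller jumps.

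Reference [1] also likened static avalanches to self-organized criticality [14]. In a tall silo no criticality is needed: the power law is produced by the *finite* screening length $1/\lambda$. This has a testable consequence. The quantity $\lambda$ can be measured from the decay of a small overload, without varying $R$. It then fixes $\ln\Delta^*\simeq-\lambda H$, and also the fraction $\ln10/(\lambda H)$ of all shocks that fall in each decade.

Our constants, and the value of $\epsilon$ below which (3) is accurate, depend on $L$ and $R$. The theorem does not cover the limit $L\to\infty$ at fixed aspect ratio, which is the natural extrapolation of the simulations in [1]. That limit remains open.

To conclude, we have derived the exponent $\tau=1$ for the full nonlinear arching model in tall silos of any width and at any threshold in $(0,1)$. The derivation also gives the linear growth of the number of shocks with height, the amplitudes $\rho_\pm/\lambda$ for the two signs, and a Gaussian lower cut-off centred at $\ln\Delta^*=-\lambda H$.
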